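\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Strong solutions of multidimensional SDEs\\ with random and measurable drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$\mathrm dX_t=(b_1+b_2)(t,X_t,\omega)\dd t+\sigma\dd B_t$ in $\R^n$, where $\sigma$ has rank $n$ and both drifts are adapted and of linear growth. We prove strong existence and pathwise uniqueness when $b_1$ is only measurable in $x$, with a Malliavin derivative that is uniformly integrable along diagonals, and $b_2$ is only measurable in $\omega$ and Osgood continuous in $x$. When $b_2=0$, it is also enough that the Cameron--Martin norm of the Malliavin derivative of $b_1$ be bounded by a square integrable function of time. A counterexample shows that the two criteria cannot be merged, and further examples show that the exponents of time integrability and the Osgood condition are optimal.

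\medskip\noindent
\emph{MSC:} 60H10, 60H07, 60H50.\quad
\emph{Keywords:} random drift, measurable drift, pathwise uniqueness, Malliavin calculus, Clark--Ocone formula.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic differential equation
\begin{equation}\label{sde}
\mathrm dX_t=\big(b_1(t,X_t,\omega)+b_2(t,X_t,\omega)\big)\dd t+\sigma\dd B_t,
\qquad 0\le t\le T,\quad X_0=x_0\in\R^n,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $\sigma$ is a constant $n\times d$ matrix of rank $n$. We show that it has a unique strong solution when each part of the drift is regular in \emph{one} variable: $b_1$ in $\omega$, and $b_2$ in $x$.

For deterministic drifts no regularity in $x$ is needed. This goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. Unbounded drifts are treated in \cite{KR,MM}, and sums of singular and Lipschitz drifts in \cite{YZ}. For drifts of negative H\"older regularity, pathwise uniqueness can fail \cite{HR}.

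A random drift can cancel the noise, as pointed out by Flandoli, Gubinelli and Priola \cite{FGP}: the drift $g(x-\sigma B_t)$ turns \eqref{sde} into the ordinary equation $\dot y=g(y)$. The known positive results are of two kinds.

In the first kind, the drift has a special form. Menoukeu-Pamen and Tangpi \cite[Theorem 1.1]{MT} solve \eqref{sde} for $n=1$ and $b_1$ deterministic, measurable and of linear growth. They assume that $b_2$ is $C^1$ in $x$, that $|b_2|+|\partial_xb_2|\le M_2$ where $M_2^2$ has an exponential moment of a prescribed order, and that $b_2$ has a Malliavin derivative satisfying moment and H\"older conditions. They leave the multidimensional case open. Bogso, Likibi Pellat, Kuissi Kamdem and Menoukeu Pamen \cite{BLKM} treat, also for $n=1$, random terms $g(x)\alpha_t(\omega)$ with $g$ of bounded variation and $\alpha$ regular in $t$ and $\omega$.

In the second kind, the drift is general but has some regularity in $x$. Duboscq and R\'eveillac \cite{DR} and Coutin, Duboscq and R\'eveillac \cite{CDR} extend the It\^o--Tanaka trick to Malliavin differentiable fields. Their application to SDEs requires Sobolev regularity and a particular form of the Malliavin derivative. The strongest result known to us is that of Zhao \cite[Theorem 1.1]{Zh}. It holds in every dimension for a bounded drift $b$ that is uniformly $\alpha$-H\"older in $x$, provided $D_sb(t,\cdot)$ is bounded in $C^\alpha(\R^n;L^{2p}(\Omega))$ for some $p>n/\alpha$, and continuous in $(s,t)$. It also allows random diffusion coefficients, which we do not consider.

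Our first theorem contains the theorem of \cite{MT} and the constant $\sigma$ case of that of \cite{Zh}. It removes from the former the restriction on the dimension, all moment conditions and all Malliavin conditions on $b_2$, and it lets $b_1$ be random. It removes from the latter all continuity in $x$, both of the drift and of its Malliavin derivative. Our second theorem extends Veretennikov's theorem, for additive noise, to random drifts that are Lipschitz along Cameron--Martin directions.

The first proof starts from the Kolmogorov equation solved for each $\omega$ separately, an idea used in \cite{DR,Zh}. Unlike these works, we do not project its solution on the filtration. We use the anticipating Zvonkin transform itself, in an It\^o formula that holds in expectation; compare Ocone and Pardoux \cite{OP}. The test function is of logarithmic type, in the spirit of Crippa and De Lellis \cite{CD} and Champagnat and Jabin \cite{CJ}. The second proof uses no Zvonkin transform. The Clark--Ocone formula, which is applied in \cite{CDR} to averages along the noise, is applied here along the solution, and bounds the Jacobian of the mollified flow. We then telescope along the flow, as Shaposhnikov \cite{Sh} does in his proof of Davie's theorem.

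\subsection{Probabilistic setting}

Fix $T<\infty$ and a filtered probability space $(\Omega,\G,(\G_t),\PP)$ satisfying the usual conditions, on which $B$ is a $(\G_t)$-Brownian motion. Let $(\F_t)$ be the completed filtration of $B$. The words adapted, progressive and stopping time refer to $(\G_t)$ unless we say otherwise. A \emph{solution} of \eqref{sde} is a continuous adapted process that satisfies its integral form.

We write $\E_t=\E[\,\cdot\,|\G_t]$. On $\F_T$-measurable variables this agrees with $\E[\,\cdot\,|\F_t]$. Vectors and matrices carry the Euclidean norm $|\cdot|$, and $\|\cdot\|_H$ is the norm of $L^2(0,T)$. The Malliavin derivative $D$ and the spaces $\DD^{1,p}$ are those associated with $B$, see \cite{Nu}.

\subsection{Main results}

We use the following conditions. In them, $M$ is an a.s.\ finite random variable and $R$ ranges over the positive integers.

\begin{itemize}
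\item[(A0)] $b_1(t,x,\omega)=F(t,x,\xi_t(\omega))$, where $\xi$ is an $(\F_t)$-progressive process with values in a Polish space, and $F$ is Borel and continuous in its last variable.

\item[(A1)] $|b_1(t,x)|\le M(1+|x|)$ and $b_1(t,x)\in\DD^{1,1}$ for all $(t,x)$. There are measurable functions $K^R(s,t,\omega)\ge0$ such that, for each $t$ and each $|x|\le R$, we have $|D_sb_1(t,x)|\le K^R(s,t)$ for $\mathrm ds\otimes\PP$-a.e.\ $(s,\omega)$. Each $K=K^R$ satisfies
\begin{equation}\label{UI}
\lim_{\lambda\to\infty}\ \sup_{0<u<T}\E\int_u^T\big(K(t-u,t)-\lambda\big)^+\dd t=0 .
\end{equation}

\item[(A2)] $b_2$ is progressive. There are processes $\ell^0,\ell^R$ with a.s.\ integrable paths such that $|b_2(t,x)|\le\ell^0_t(1+|x|)$ and
\[
|b_2(t,x)-b_2(t,y)|\le \ell^R_t\,\rho(|x-y|)\qquad\text{for }|x|,|y|\le R .
\]
Here $\rho$ is continuous, concave and increasing, $\rho(0)=0$, and $\int_0^1\mathrm dz/\rho(z)=\infty$.

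\item[(A3)] There are deterministic $m^0,m^R\in L^2(0,T)$ such that $|b_1(t,x)|\le Mm^0_t(1+|x|)$, $b_1(t,x)\in\DD^{1,2}$, and $\|Db_1(t,x)\|_H\le m^R_t$ a.s.\ for $|x|\le R$.
\end{itemize}

Condition (A0) is qualitative, and serves to fix a version of $b_1$. It holds if $b_1$ is deterministic and Borel. It holds if $b_1$ is a Borel function of $(t,x,B_{\cdot\wedge t})$ that is continuous in the path. It also holds if $b_1$ is $(\F_t)$-progressive and continuous in $x$: take $\xi_t=b_1(t,\cdot)$. Condition \eqref{UI} holds if $K(s,t)\le K_t$ with $\E\int_0^TK_t\dd t<\infty$, and also if $\sup_{s,t}\E K(s,t)^q<\infty$ for some $q>1$.

\begin{theorem}\label{T1}
Under \textup{(A0)}, \textup{(A1)} and \textup{(A2)}, equation \eqref{sde} has a solution, unique up to indistinguishability. If $b_2$ is $(\F_t)$-progressive, the solution is $(\F_t)$-adapted.
\end{theorem}

As $(\G_t)$ is arbitrary, this is strong existence together with pathwise uniqueness. The theorem of \cite{MT} is a special case, with $n=1$, $K^R=0$, $\rho(z)=z$ and $\ell^R=M_2$; the square integrability of $\sup_t|X_t|$ stated there follows from Gronwall's lemma. Under the hypotheses of \cite{Zh}, Kolmogorov's continuity criterion bounds $\sup_{|x|\le R}|D_sb(t,x)|$ in $L^{2p}(\Omega)$ uniformly in $(s,t)$, so (A0) and (A1) hold.

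Condition (A1) controls $D_sb_1(t,x)$ for each value of $t-s$. It is more natural in Malliavin calculus to control only its norm in $H$. This suffices when $b_2$ is absent.

\begin{theorem}\label{T2}
Under \textup{(A0)} and \textup{(A3)}, equation \eqref{sde} with $b_2=0$ has a solution, unique up to indistinguishability, and this solution is $(\F_t)$-adapted.
\end{theorem}

One would like a single theorem, with (A3) for $b_1$ and (A2) for $b_2$. Part (i) below shows that such a theorem is false. The other parts are elementary variants of the example of \cite{FGP}.

\begin{theorem}\label{T3}
Let $n=d=1$, $\sigma=1$ and $x_0=0$.
\begin{itemize}
\item[\textup{(i)}] There are $(\F_t)$-progressive drifts $b_1,b_2$, bounded by $1$, for which \eqref{sde} has two distinct strong solutions, although $b_2$ does not depend on $x$, $b_1$ is uniformly $\alpha$-H\"older in $x$ for every $\alpha<1$, and
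\[
|D_sb_1(t,x)|\le\Big(1+\log_2^+\frac1{t-s}\Big)^2\qquad(s<t).
\]
In particular $\|Db_1(t,x)\|_{L^q(0,T)}$ is uniformly bounded for every $q<\infty$.
\item[\textup{(ii)}] The drift $b(t,x)=\min(2|x-B_t|/t,1)$ admits two strong solutions. It is $2/t$-Lipschitz in $x$, and satisfies $|D_sb|\le2/t$ and $\|Db\|_H\le 2/\sqrt t$. So the exponents of time integrability, $1$ in \textup{(A1)} and \textup{(A2)} and $2$ in \textup{(A3)}, cannot be lowered.
\item[\textup{(iii)}] If $\rho$ is as in \textup{(A2)} except that $\int_0^1\mathrm dz/\rho(z)<\infty$, the drift $\min(\rho(|x-B_t|),1)$ admits two strong solutions.
\item[\textup{(iv)}] The drift $1_{\{x=B_t\}}$ satisfies \textup{(A1)} and \textup{(A3)} but admits no solution. So \textup{(A0)} cannot be omitted.
\end{itemize}
\end{theorem}

\begin{example}
Let $F(t,x,z)$ be Borel, of linear growth in $x$ uniformly in $(t,z)$, and uniformly Lipschitz in $z\in\R^l$. Theorem \ref{T1} applies to $b_1=F(t,x,\xi_t)$ when $\xi=B$, or more generally when $\xi$ solves an SDE with Lipschitz coefficients driven by $B$. One may add to this drift any progressive control with integrable paths. Theorem \ref{T2} applies when $\xi_t=\int_0^t(t-s)^{\kappa-1/2}\dd B_s$ for any $\kappa>0$, although $D_s\xi_t$ is unbounded for $\kappa<1/2$.
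\end{example}

\begin{remark}
We do not know whether the deterministic $m^R$ in (A3) can be replaced by a process with $\E\int_0^T(m^R_t)^2\dd t<\infty$. We make no claim about Malliavin or Sobolev differentiability of the solution, which is studied in \cite{MT} for $n=1$.
\end{remark}

Sections \ref{S2}, \ref{S3} and \ref{S4} prove the three theorems in turn. Two auxiliary results of stochastic calculus are proved in the appendix.

\section{Existence and uniqueness}\label{S2}

\subsection{Notation and reductions}

The hypotheses are invariant under linear changes of variables. So we assume $\sigma\sigma^\top=I$, and $W=\sigma B$ is an $n$-dimensional Brownian motion. Let $P_t$ be the heat semigroup generated by $\frac12\Delta$. We often use $\|\nabla^jP_tg\|_\infty\le C_jt^{-j/2}\|g\|_\infty$. Put $b_1^\eps(t,\cdot)=P_{\eps^2}b_1(t,\cdot)$. Constants denoted by $C$ never depend on $\eps$.

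Let $\DD\supset\DD^{1,1}$ be the closure of the smooth random variables in the norm $\E|G|+\E\int_0^T|D_sG|\dd s$. As in $\DD^{1,1}$, the operator $D$ is closed and obeys the chain rule for $C^1$ functions with bounded derivatives. For bounded $G\in\DD$ and bounded progressive $u$,
\begin{equation}\label{dual}
\E\Big[G\int_0^Tu_s\cdot\mathrm dB_s\Big]=\E\int_0^TD_sG\cdot u_s\dd s .
\end{equation}
For smooth $G$ this follows from the Clark--Ocone formula. In general, approximate $G$ in $\DD$ by uniformly bounded smooth variables.

For a random field $g$, the notation $D_sg(X)$ means the field $D_sg$ evaluated at $X$. We use a jointly measurable version of $D_sb_1(t,x)$ that obeys the assumed bound everywhere and vanishes for $s>t$. Accordingly we take $K(s,t)=0$ for $s>t$. Then $D_sb_1^\eps=P_{\eps^2}D_sb_1$.

Call \eqref{sde} \emph{well posed} if it has a solution $X$, and every continuous adapted process that satisfies \eqref{sde} up to a stopping time $\tau$ equals $X$ on $[0,\tau]$. We shall prove this property under each of the following hypotheses. Both include (A0) and the requirement that $b_1$ vanish for $x$ outside a fixed ball.
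\begin{itemize}
\item[(B1)] $|b_1|\le N$, and $|D_sb_1(t,x)|\le K(s,t)$ for all $x$, where $K$ satisfies \eqref{UI}. Moreover $|b_2(t,x)-b_2(t,y)|\le\ell_t\rho(|x-y|)$ for all $x,y$, and $\int_0^T(\|b_2(t)\|_\infty+\ell_t)\dd t\le N$. Here $N$ is a constant.
\item[(B2)] $b_2=0$, $|b_1(t,x)|\le m_t$ and $\|Db_1(t,x)\|_H\le m_t$ for all $x$, where $m\in L^2(0,T)$ is deterministic and $m\ge1$.
\end{itemize}

\begin{lemma}\label{loc}
Well-posedness under \textup{(B1)} implies Theorem \ref{T1}. Well-posedness under \textup{(B2)} implies Theorem \ref{T2}.
\end{lemma}

\begin{proof}
Let $\pi:\R^n\to\R^n$ be smooth, bounded, $1$-Lipschitz and equal to the identity on the unit ball. Put $b_{1,k}=1_{\{|x|\le k\}}\,c_t\,\pi(b_1/c_t)$, with $c_t=N_k$ in the first case and $c_t=N_k(1+m^0_t)$ in the second. Let $b_{2,k}$ be $b_2$ composed with the projection of $x$ on the ball of radius $k$, and set to zero once
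\[
\int_0^t\Big(\sup_{|x|\le k}|b_2(s,x)|+\ell_s^k\Big)\dd s
\]
reaches $N_k$. Here $\ell^k$ is the least admissible constant in (A2), which is progressive. The drift $b_{(k)}=b_{1,k}+b_{2,k}$ satisfies (B1), respectively (B2). Let $X^k$ be the corresponding solution.

Choose $N_k$ so large that $b_{(k)}=b_1+b_2$ on $[0,T]\times\{|x|\le k\}$ with probability at least $1-2^{-k}$. Almost surely this holds for all large $k$. All these drifts obey the same linear growth bound. By Gronwall's lemma, all $X^k$ and all solutions of \eqref{sde} are therefore bounded by one finite random variable.

The process $X^j$ solves the $k$-th equation up to the stopping time
\[
\inf\Big\{t:\int_0^t|b_{(k)}-b_{(j)}|(s,X^j_s)\dd s>0\Big\}\wedge T,
\]
which a.s.\ equals $T$ for all large $j,k$. So $(X^k)$ is a.s.\ eventually constant, and its limit solves \eqref{sde}. In the same way any solution of \eqref{sde} a.s.\ equals $X^k$ for large $k$. To obtain $(\F_t)$-adaptedness, apply the existence statement with $\G_t=\F_t$ and use uniqueness.
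\end{proof}

Let $\X_N$ be the set of processes $X=x_0+W+Y$ with $Y$ adapted and absolutely continuous, $Y_0=0$ and $\int_0^T|\dot Y_t|\dd t\le N$. The next lemma is the only place where the continuity in (A0) is used.

\begin{lemma}\label{moll}
Assume \textup{(B1)} or \textup{(B2)}. For every $N'<\infty$,
\[
\lim_{\eps\to0}\ \sup_{X\in\X_{N'}}\E\int_0^T|b_1^\eps-b_1|(t,X_t)\dd t=0 .
\]
Consequently, if $X^\eps,X\in\X_{N'}$ and $X^\eps\to X$ uniformly in probability, then $b_1^\eps(t,X^\eps_t)\to b_1(t,X_t)$ in $L^1(\mathrm dt\otimes\PP)$.
\end{lemma}

\begin{proof}
Let $p=n+3$, $g\in C_c^\infty$ and $v(t)=\int_t^TP_{r-t}g(r)\dd r$. Since $p>n+2$, H\"older's inequality gives $\|v\|_\infty+\|\nabla v\|_\infty\le C\|g\|_{L^p}$. It\^o's formula for $v(t,X_t)$ then yields
\begin{equation}\label{kry}
\Big|\E\int_0^Tg(t,X_t)\dd t\Big|\le C(1+N')\|g\|_{L^p([0,T]\times\R^n)} .
\end{equation}
So the occupation measure of $X$ has a density in the dual of $L^p$, and \eqref{kry} holds for all Borel $g\in L^p$.

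Under (B2), the times with $m_t>\lambda$ contribute at most $2\int_{\{m>\lambda\}}m$, which is small for large $\lambda$. We may thus assume that $F$ is bounded and vanishes for large $|x|$. Given $\eta>0$, choose a compact set $\mathcal K$ with $(\mathrm dt\otimes\PP)(\xi\notin\mathcal K)<\eta$. The map $(t,x)\mapsto F(t,x,\cdot)$ is in $L^p$ with values in the separable space $C(\mathcal K;\R^n)$. Hence
\[
g_\eps(t,x)=\sup_{z\in\mathcal K}\big|P_{\eps^2}F(t,\cdot,z)(x)-F(t,x,z)\big|
\]
tends to $0$ in $L^p$. By \eqref{kry}, the supremum in the lemma is at most $C\eta+C(1+N')\|g_\eps\|_{L^p}$. This proves the first claim. For the second, insert $b_1^\delta(t,X^\eps_t)$ and $b_1^\delta(t,X_t)$, and let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Assume (B1) and put $\X=\X_{N(T+1)}$. The proof has four steps. We first construct the transform for the mollified drift, and then prove a square function estimate for it. The third step is a stability estimate for approximate solutions. Existence and uniqueness follow in the last step.

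\paragraph{2.2.1. The anticipating transform.}
Fix $\eps>0$ and write $\beta=b_1^\eps$. For $\gamma>0$ let
\[
\mathcal Rg(t)=\int_t^Te^{-\gamma(r-t)}P_{r-t}g(r)\dd r .
\]
Since $\|\nabla\mathcal Rg\|_\infty\le C\gamma^{-1/2}\|g\|_\infty$, we can fix $\gamma=\gamma(N,n)$ so that, for each $\omega$, the linear equation
\begin{equation}\label{pde}
w=\mathcal Rf,\qquad f=(I+\nabla w)\beta,
\end{equation}
has a solution with $|\nabla w|\le\frac12$ and $|f|\le2N$. It satisfies $\partial_tw+\frac12\Delta w=\gamma w-f$. The field $w$ is not adapted.

\begin{lemma}\label{wlem}
All $x$-derivatives of $w$ are bounded and Lipschitz in $t$, uniformly in $\omega$. They belong to $\DD$, and their Malliavin derivatives are continuous in $(t,x)$ and bounded by multiples of $\Gamma_s=\int_s^TK(s,r)\dd r\in L^1(\mathrm ds\otimes\PP)$. These bounds may depend on $\eps$. Moreover $D_sw=\mathcal RD_sf$ and
\begin{equation}\label{Df}
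\|D_sf(t)\|_\infty\le\widetilde K(s,t)\qquad(s\le t),
\end{equation}
where $\widetilde K$ does not depend on $\eps$ and satisfies \eqref{UI}.
\end{lemma}

\begin{proof}
We have $w=\sum_{k\ge0}(\mathcal R\,\beta\cdot\nabla)^k\mathcal R\beta$. For $j\ge1$,
\[
\|\mathcal R(\beta\cdot\nabla v)(t)\|_{C^j_b}\le C_{j,\eps}\int_t^T(r-t)^{-1/2}\|v(r)\|_{C^j_b}\dd r .
\]
So the norm of $(\mathcal R\,\beta\cdot\nabla)^k$ on $L^\infty_tC^j_b$ decays faster than geometrically in $k$, and the series converges in all these spaces. The equation then gives the Lipschitz bounds in $t$.

Applying $D_s$ to the $k$-th term gives $k+1$ terms, in each of which one factor $\beta$ is replaced by $D_s\beta$. Since $\int_0^T\|D_s\beta(r)\|_{C^j_b}\dd r\le C_{j,\eps}\Gamma_s$, the differentiated series converges in $L^\infty_tC^j_b$, and the sum of the norms of its terms is at most $C_{j,\eps}\Gamma_s$. The function $\Gamma$ is integrable by \eqref{UI}. As $D$ is closed, $w$ and its $x$-derivatives belong to $\DD$, and
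\[
D_sw=\mathcal RD_sf,\qquad D_sf=(I+\nabla w)D_s\beta+(\nabla D_sw)\beta .
\]
In particular $\|D_sf(r)\|_{C^j_b}\le C_{j,\eps}(K(s,r)+\Gamma_s)$, which gives the continuity in $(t,x)$. Also,
\[
\|D_sf(t)\|_\infty\le CK(s,t)+C\int_t^T(r-t)^{-1/2}\|D_sf(r)\|_\infty\dd r .
\]
Iterating this inequality gives \eqref{Df} with
\[
\widetilde K(s,t)=C\Big(K(s,t)+\int_0^{T-t}v^{-1/2}K(s,t+v)\dd v\Big).
\]
With $C'=C(1+2\sqrt T)$, the quantity $(\widetilde K-C'\lambda)^+$ is bounded by the same expression with $(K-\lambda)^+$ in place of $K$. So $\widetilde K$ inherits \eqref{UI}.
\end{proof}

We write $\vartheta(\lambda)=\sup_u\E\int_u^T(\widetilde K(t-u,t)-\lambda)^+\dd t$. Then $\vartheta(0)<\infty$, $\vartheta(\lambda)\to0$ as $\lambda\to\infty$, and for every measurable $Q\ge0$,
\begin{equation}\label{conv}
\E\int_0^T\!\!\int_t^TQ(r-t)\big(\widetilde K(t,r)-\lambda\big)^+\dd r\dd t\le\vartheta(\lambda)\int_0^TQ(u)\dd u .
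\end{equation}

\paragraph{2.2.2. A square function estimate.}
The field $\nabla^2w$ is random, so \eqref{kry} says nothing about it. The following estimate replaces that inequality.

\begin{lemma}\label{square}
For every $X\in\X$,
\[
\E\int_0^T\!\!\int_t^T(r-t)\,\big|\nabla^2P_{r-t}f(r)(X_t)\big|^2\dd r\dd t\le C .
\]
\end{lemma}

\begin{proof}
Fix $r$. For $t\le r$ put $g(t)=P_{r-t}f(r)$ and $\Phi=|g|^2+(r-t)|\nabla g|^2$. As $(\partial_t+\frac12\Delta)g=0$,
\[
(\partial_t+\tfrac12\Delta)\Phi=(r-t)|\nabla^2g|^2 .
\]
The heat kernel bounds and \eqref{Df} give
\[
0\le\Phi\le C,\qquad|\nabla\Phi|\le C(r-t)^{-1/2},\qquad|D_t\nabla\Phi(t,x)|\le C(r-t)^{-1/2}\widetilde K(t,r).
\]
For a.e.\ $r$, Lemma \ref{ito} applies to $\Phi$ on $[0,r]$. It gives
\[
\E\int_0^r(r-t)|\nabla^2g(t,X_t)|^2\dd t\le C+C\,\E\int_0^r(r-t)^{-1/2}\big(|\dot Y_t|+\widetilde K(t,r)\big)\dd t .
\]
Integrate in $r$, and use $\int_0^T|\dot Y_t|\dd t\le N(T+1)$ and \eqref{conv} with $\lambda=0$.
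\end{proof}

\paragraph{2.2.3. Stability.}
The \emph{defect} of $X=x_0+W+Y\in\X$ is $e_t=\dot Y_t-(b_1+b_2)(t,X_t)$.

\begin{proposition}\label{stab}
For every $\eta>0$ there is $\delta>0$ with the following property. If $X,X'\in\X$ have defects $e,e'$, and $\tau\le T$ is a stopping time with $\E\int_0^\tau(|e_t|+|e'_t|)\dd t\le\delta$, then
\[
\PP\Big(\sup_{t\le\tau}|X_t-X'_t|\ge\eta\Big)\le\eta .
\]
\end{proposition}

\begin{proof}
Put $Z=X-X'$. By stopping when $|Z|$ reaches $\eta$, it suffices to bound $\PP(|Z_\tau|\ge\eta)$.

\emph{The test function.} Let $\varphi_k=2^k\rho(2^{-k})$, $a_0=1$, and $a_k=1/(k+\varphi_k)$ for $k\ge1$. By concavity $\varphi_k$ is nondecreasing, so $a_k$ is nonincreasing. The Osgood condition gives $\sum1/\varphi_k=\infty$. We claim that
\[
A_k:=a_0+\dots+a_k\to\infty .
\]
Indeed, if $\varphi_k\le k$ for infinitely many $k$, then $\sum_{k/2<j\le k}a_j\ge\frac14$ for those $k$. Otherwise $a_k\ge1/(2\varphi_k)$ for all large $k$.

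Take a smooth $\chi:\R^n\to[0,1]$ that equals $0$ on $\{|z|\le\frac12\}$ and $1$ on $\{|z|\ge1\}$. For an integer $J$ to be chosen, put
\[
\Psi(z)=\sum_{k=1}^Ja_k\chi(2^kz).
\]
The derivatives of $\Psi$ vanish outside the disjoint shells $\{2^{-k-1}<|z|<2^{-k}\}$, $1\le k\le J$. On the $k$-th shell, $|\nabla\Psi|\le Ca_k2^k$ and $|\nabla^2\Psi|\le Ca_k4^k$.

\emph{The It\^o formula.} Let $e^\eps,e'^\eps$ be the defects relative to the drift $b_1^\eps+b_2$, and put
\[
\zeta_t=Z_t+w(t,X_t)-w(t,X'_t),\qquad\Xi_t=\nabla w(t,X_t)-\nabla w(t,X_t') .
\]
Then $|\zeta_t|\ge\frac12|Z_t|$ and $\zeta_0=0$. Apply Lemma \ref{ito} to the pair $(X,X')$ and the field $\Psi(x-x'+w(t,x)-w(t,x'))$. Using \eqref{pde}, we obtain
\[
\E\Psi(\zeta_\tau)=\E\int_0^\tau(I_1+I_2+I_3)\dd t,
\]
where
\begin{align*}
I_1&=\nabla\Psi(\zeta_t)\cdot\Big[\big(\gamma w+(I+\nabla w)(b_2+e^\eps)\big)(t,X_t)-\big(\gamma w+(I+\nabla w)(b_2+e'^\eps)\big)(t,X'_t)\Big],\\
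|I_2|&\le|\nabla^2\Psi(\zeta_t)|\,|\Xi_t|^2,\\
|I_3|&\le C|\nabla\Psi(\zeta_t)|\,\big|D_t\nabla w(t,X_t)-D_t\nabla w(t,X_t')\big|
+C|\nabla^2\Psi(\zeta_t)|\,|\Xi_t|\,\big|D_tw(t,X_t)-D_tw(t,X_t')\big| .
\end{align*}

\emph{Estimates on a shell.} Suppose that $\zeta_t$ lies in the $k$-th shell, so that $|Z_t|\le2^{1-k}$. For $0<u\le T$ put
\[
p_0(u)=u^{-1/2},\qquad p_i(u)=2^iu^{-1/2}1_{\{u\le4^{-i}\}}\quad(i\ge1),\qquad q_k=p_0+\dots+p_k .
\]
Then $\int_0^Tp_i\le C$ and $\min(2^ku^{-1/2},u^{-1})\le2q_k(u)$. Hence, for bounded $g$,
\begin{equation}\label{heat}
\begin{aligned}
|P_ug(X_t)-P_ug(X'_t)|&\le C2^{-k}p_0(u)\|g\|_\infty,\\
|\nabla P_ug(X_t)-\nabla P_ug(X'_t)|&\le C2^{-k}q_k(u)\|g\|_\infty .
\end{aligned}
\end{equation}
With $g=f(r)$ this gives $|\Xi_t|\le Ck2^{-k}$. We also have $\rho(|Z_t|)\le2\rho(2^{-k})$, $a_kk\le1$ and $a_k\varphi_k\le1$. Therefore
\[
|I_1|\le C\big(1+\ell_t+\|b_2(t)\|_\infty\big)+C2^J\big(|e^\eps_t|+|e'^\eps_t|\big).
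\]

For $I_2$, let $X^\theta=\theta X+(1-\theta)X'$, which belongs to $\X$, and put
\[
S_t=\int_0^1\!\!\int_t^T(r-t)\big|\nabla^2P_{r-t}f(r)(X^\theta_t)\big|^2\dd r\dd\theta .
\]
In the integral over $r$ that defines $\Xi_t$, the range $r-t\le4^{-k}$ contributes at most $C2^{-k}$. On the remaining range $\int\mathrm dr/(r-t)\le Ck$. So the mean value formula and the Cauchy--Schwarz inequality bound its contribution by $C2^{-k}\sqrt{kS_t}$. Thus
\[
|I_2|\le Ca_k(1+kS_t)\le C(1+S_t).
\]

For $I_3$, use \eqref{heat} with $g=D_tf(r)$, and \eqref{Df}. For every $\lambda>0$ we get
\begin{align*}
|I_3|&\le Ca_k\int_t^T(q_k+kp_0)(r-t)\,\widetilde K(t,r)\dd r\\
&\le C\lambda+C\int_t^TQ(r-t)\big(\widetilde K(t,r)-\lambda\big)^+\dd r,
\qquad Q:=\sum_{i=0}^Ja_ip_i .
\end{align*}
The last step uses $a_k\le a_i$ for $i\le k$. Note that $\int_0^TQ\le CA_J$.

\emph{Conclusion.} None of the three final bounds depends on $k$. Fix $k_0$ with $2^{-k_0}\le\eta/2$, and let $J>k_0$. If $|Z_\tau|\ge\eta$, then $\Psi(\zeta_\tau)\ge A_J-A_{k_0}$. We integrate the three bounds, using Lemma \ref{square} and \eqref{conv}. Then we let $\eps\to0$, using Lemma \ref{moll}. The result is
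\[
(A_J-A_{k_0})\,\PP(|Z_\tau|\ge\eta)\le C(1+\lambda)+C\vartheta(\lambda)A_J+C2^J\delta .
\]
The constant $C$ does not depend on $\lambda$, $J$ or $\delta$. Choose $\lambda$ large, then $J$ large, and finally $\delta$ small.
\end{proof}

\paragraph{2.2.4. Existence and uniqueness.}
For fixed $\eps$ and $\omega$, the equation with drift $b_1^\eps+b_2$ is an ordinary differential equation for $X-W$. Its right side has the Osgood modulus $z+\rho(z)$ with an integrable constant. So it has a unique solution $X^\eps$. This solution is the limit of the usual approximations with a small delay, hence adapted, and $X^\eps\in\X$.

The defect of $X^\eps$ is $(b_1^\eps-b_1)(t,X_t^\eps)$, which tends to $0$ in $L^1$ by Lemma \ref{moll}. By Proposition \ref{stab}, $X^\eps$ converges uniformly in probability to some $X$. Since $|\dot Y^\eps_t|\le N+\|b_2(t)\|_\infty$, the limit is in $\X$. Lemma \ref{moll} and dominated convergence show that $X$ solves \eqref{sde}.

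If $X'$ satisfies \eqref{sde} up to $\tau$, stop its finite variation part at $\tau$. This gives an element of $\X$ with zero defect on $[0,\tau]$. By Proposition \ref{stab}, $X'=X$ on $[0,\tau]$. With Lemma \ref{loc}, this proves Theorem \ref{T1}.\qed

\section{Drifts that are Lipschitz along Cameron--Martin directions}\label{S3}

In this section we prove Theorem \ref{T2}. Assume (B2), and write $b=b_1$ and $b^0=b$. Now let $\X$ be the set of $X=x_0+W+Y$ with $Y$ adapted and absolutely continuous, $Y_0=0$ and $|\dot Y_t|\le m_t$. For $0<\eps\le\frac12$ we have $|\nabla b^\eps(t,x)|\le Cm_t/\eps$. So the equation
\[
\phi^\eps_{a,t}(x)=x+\int_a^tb^\eps(u,\phi^\eps_{a,u}(x))\dd u+W_t-W_a
\]
defines a smooth flow for each $\omega$. We show that on short intervals its Jacobian grows at most like a small power of $1/\eps$. We then show that the error made by mollifying the drift is of order $\eps^{1/4}$, which outweighs this growth.

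\subsection{The Jacobian of the mollified flow}

\begin{proposition}\label{jac}
There is a constant $C_0$ such that, for all $a\le c$ and all $\G_a$-measurable $y$,
\[
\E_a|\nabla\phi^\eps_{a,c}(y)|^2\le C\eps^{-C_0\mu},\qquad\text{where }\mu=\int_a^cm_r^2\dd r .
\]
\end{proposition}

\begin{proof}
Let $L=\log(e+T/\eps^2)$. It suffices to find $c_0\in(0,\frac14]$ such that the left side is at most $4n$ whenever $L\mu\le c_0$. Indeed, a general interval splits into at most $1+L\mu/c_0$ such intervals. The flow property and successive conditioning then give the bound $(4n)^{1+L\mu/c_0}$, and $L\le C\log(1/\eps)$. Since $\nabla\phi^\eps_{a,c}$ is bounded and continuous, we may take $y$ deterministic.

So let $\mu\le\frac14$, and put $X_t=\phi^\eps_{a,t}(y)$, $J_t=\nabla\phi^\eps_{a,t}(y)$ and $J_{s,t}=J_tJ_s^{-1}$. For $a\le s\le r\le c$ define
\[
\Pi_{s,r}=\E_s\big[\nabla b^\eps(r,X_r)J_{s,r}\big],\qquad\text{so that}\qquad\E_s\dot J_r=\Pi_{s,r}J_s .
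\]

\emph{Step 1.} We claim that for $a\le t\le r$,
\begin{equation}\label{bmo}
\E_t\int_t^r|\Pi_{s,r}|^2\dd s\le16m_r^2 .
\end{equation}
The field $b^\eps$ is smooth in $x$ with values in $\DD^{1,2}$. So Picard iteration shows that $X_r\in\DD^{1,2}$, and variation of constants gives, for $a<s<r$,
\[
D_sX_r=J_{s,r}\sigma+\int_s^rJ_{u,r}\,D_sb^\eps(u,X_u)\dd u .
\]
Let $\psi_{s,r}$ be the integrand in the martingale representation of $b^\eps(r,X_r)$. The Clark--Ocone formula and the tower property give
\begin{equation}\label{CO}
\psi_{s,r}=\Pi_{s,r}\sigma+\E_s\big[D_sb^\eps(r,X_r)\big]+\E_s\int_s^r\Pi_{u,r}\,D_sb^\eps(u,X_u)\dd u .
\end{equation}
Let $\|v\|^2=\E_t\int_t^r|v_s|^2\dd s$. As $\sigma\sigma^\top=I$, we have $\|\Pi_{\cdot,r}\sigma\|=\|\Pi_{\cdot,r}\|$, and this quantity is finite. By It\^o's isometry, $\|\psi_{\cdot,r}\|^2$ is a conditional variance of $b^\eps(r,X_r)$, so $\|\psi_{\cdot,r}\|\le m_r$. By Jensen's inequality and (B2), the second term on the right of \eqref{CO} has norm at most $m_r$. By Jensen's and Minkowski's inequalities, the third has norm at most
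\[
\Big(\E_t\Big(\int_t^r|\Pi_{u,r}|\,m_u\dd u\Big)^2\Big)^{1/2}\le\sqrt\mu\,\|\Pi_{\cdot,r}\|\le\tfrac12\|\Pi_{\cdot,r}\| .
\]
Hence $\|\Pi_{\cdot,r}\|\le4m_r$, which is \eqref{bmo}.

\emph{Step 2.} Let $U_t=\sup_{a\le s\le t}|J_s|^2$, a continuous adapted increasing process. Fubini's theorem, optional projection and \eqref{bmo} give
\begin{align*}
\E_a\int_a^r|\E_s\dot J_r|^2\dd s&\le\E_a\int_a^r|\Pi_{s,r}|^2U_s\dd s\\
&=\E_a\Big[U_a\int_a^r|\Pi_{s,r}|^2\dd s+\int_a^r\Big(\E_t\int_t^r|\Pi_{s,r}|^2\dd s\Big)\dd U_t\Big]\le16m_r^2\,\E_aU_c .
\end{align*}
Also $\eps^2|\dot J_r|^2\le Cm_r^2U_c$. Lemma \ref{max}, applied to $\dot J$ with $h=\eps^2$, now yields
\[
\E_aU_c\le2n+CL\mu\,\E_aU_c .
\]
As $U_c$ is bounded, $\E_aU_c\le4n$ when $L\mu$ is small enough.
\end{proof}

\subsection{The mollification error}

\begin{lemma}\label{cons}
Let $0\le\eps'<\eps\le\frac12$ and $X\in\X$. If $\int_s^tm_r\dd r\le\eps$, then
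\[
\E\Big|\int_s^t(b^{\eps'}-b^\eps)(r,X_r)\dd r\Big|\le C\eps^{3/4}\Big(\int_s^tm_r^2\dd r\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{moll} we may assume $\eps'>0$. Let $G$ be a field obtained from $b(r,\cdot)$ by convolution with a smooth kernel of $L^1$ norm at most $C$. Then $|G|+\|DG\|_H\le Cm_r$ everywhere. For $u<r$, formula \eqref{dual} gives
\[
\E_u\big[G(W_r+y)(W_r-W_u)^\top\big]=\E_u\int_u^r\big(\nabla G+(D_vG)\sigma^\top\big)(W_r+y)\dd v .
\]
Hence
\begin{equation}\label{ibp}
|\E_u\nabla G(W_r+y)|\le Cm_r(r-u)^{-1/2}.
\end{equation}
By continuity in $y$, this holds for all $\G_u$-measurable $y$.

Put $g=b^{\eps'}-b^\eps$. Then \eqref{ibp} applies to $g(r,\cdot)$. Moreover,
\[
g(r,\cdot)=\eps\sum_i\partial_iG_i,\qquad G_i=-\frac1{2\eps}\int_{\eps'^2}^{\eps^2}\partial_iP_vb(r,\cdot)\dd v,
\]
and \eqref{ibp} applies to each $G_i$. Write $y_u=x_0+Y_u$. For $r'<r$,
\[
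g(r,X_r)=g(r,W_r+y_{r'})+\int_{r'}^r\nabla g(r,W_r+y_u)\dot Y_u\dd u .
\]
Conditioning the integrand first on $\G_u$, we obtain
\[
|\E_{r'}g(r,X_r)|\le Cm_r\Big(\eps(r-r')^{-1/2}+\int_{r'}^rm_u(r-u)^{-1/2}\dd u\Big).
\]
Since $|g(r',\cdot)|\le2m_{r'}$ and $\int_s^tm\le\eps$, it follows that
\begin{align*}
\E\Big|\int_s^tg(r,X_r)\dd r\Big|^2&=2\iint_{s<r'<r<t}\E\big[g(r',X_{r'})\cdot\E_{r'}g(r,X_r)\big]\dd r'\dd r\\
&\le C\eps\iint_{s<u<r<t}m_um_r(r-u)^{-1/2}\dd u\dd r\le C\eps^{3/2}\int_s^tm_r^2\dd r .
\end{align*}
The last step is Young's inequality, together with $t-s\le\eps$, which holds because $m\ge1$.
\end{proof}

\begin{proposition}\label{comp}
Suppose that $C_0\int_a^tm_r^2\dd r\le\frac14$ and $0\le\eps'<\eps\le\frac12$. Let $X\in\X$, and let $\Lambda$ be an event on which $X$ satisfies the equation with drift $b^{\eps'}$ on $[a,t]$. Then
\[
\E\big[1_\Lambda|X_t-\phi^\eps_{a,t}(X_a)|\big]\le C\eps^{1/8}.
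\]
\end{proposition}

\begin{proof}
Take $a=t_0<\dots<t_k=t$ with $\int_{t_i}^{t_{i+1}}m\le\eps$ and $k\le C/\eps$. Put
\[
R^i_v=\int_{t_i}^v(b^{\eps'}-b^\eps)(r,X_r)\dd r,\qquad y_i=\phi^\eps_{t_i,t_{i+1}}(X_{t_i}).
\]
Since $|\nabla b^\eps|\le Cm/\eps$, Gronwall's lemma gives, on $\Lambda$,
\[
|X_{t_{i+1}}-y_i|\le\Delta_i:=|R^i_{t_{i+1}}|+\frac C\eps\int_{t_i}^{t_{i+1}}m_v|R^i_v|\dd v .
\]
By Lemma \ref{cons} and the Cauchy--Schwarz inequality,
\[
\sum_i\E\Delta_i\le C\eps^{3/4}k^{1/2}\|m\|_{L^2}\le C\eps^{1/4}.
\]
The flow property gives
\[
X_t-\phi^\eps_{a,t}(X_a)=\sum_i\Big(\phi^\eps_{t_{i+1},t}(X_{t_{i+1}})-\phi^\eps_{t_{i+1},t}(y_i)\Big).
\]
On $\Lambda$, the norm of the $i$-th term is at most
\[
\Delta_i\int_0^1\big|\nabla\phi^\eps_{t_{i+1},t}\big(\theta X_{t_{i+1}}+(1-\theta)y_i\big)\big|\dd\theta .
\]
The variables $\Delta_i$, $X_{t_{i+1}}$ and $y_i$ are $\G_{t_{i+1}}$-measurable. By Proposition \ref{jac}, this expression therefore has expectation at most $C\eps^{-1/8}\E\Delta_i$. Sum over $i$.
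\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Split $[0,T]$ into finitely many intervals $[a,c]$ with $C_0\int_a^cm_r^2\dd r\le\frac14$. We argue by induction over these intervals.

Suppose that a solution $X$ has been constructed on $[0,a]$. Extend it to $X^\eps\in\X$ by $X_t^\eps=\phi^\eps_{a,t}(X_a)$ on $[a,c]$, and with zero drift after $c$. Proposition \ref{comp} gives $\E|X^{\eps'}_t-X_t^\eps|\le C\eps^{1/8}$ for $0<\eps'<\eps$ and $t\in[a,c]$. The processes $X^\eps-W$ have a common deterministic modulus of continuity. So $X^\eps$ converges uniformly in probability to an element of $\X$. By Lemma \ref{moll}, the limit solves \eqref{sde} on $[0,c]$.

Now let $X'$ satisfy \eqref{sde} up to $\tau$, and stop its finite variation part at $\tau$, so that $X'\in\X$. Suppose that $X'_a=X_a$ on $\{\tau\ge a\}$. For $t\in[a,c]$, apply Proposition \ref{comp} with $\eps'=0$ and $\Lambda=\{\tau\ge t\}$. It shows that on $\Lambda$ both $X_t$ and $X'_t$ are the limit in probability of $\phi^\eps_{a,t}(X_a)$. By induction and continuity, $X'=X$ on $[0,\tau]$. Lemma \ref{loc} completes the proof.\qed

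\section{Counterexamples}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The drift $b_1$ will have a fine lattice of unstable points, and $b_2$ will steer one solution onto it. For $k\ge1$ put
\[
\delta_k=2^{-k},\qquad N_k=\lceil2^k/k^2\rceil,\qquad\lambda_k=\frac{\log2}{N_k\delta_k}\le k^2,\qquad t_k=\sum_{j\ge k}3N_j\delta_j .
\]
The series converges. Fix $k_0$ with $t_{k_0}\le T$, and let both drifts vanish at time $0$ and from time $t_{k_0}$ on. For $k\ge k_0$, divide $[t_{k+1},t_k)$ into $N_k$ cells $[v,v+3\delta_k)$. For each cell let $\alpha_v\in[0,1)$ be determined by $B_v+\alpha_v\delta_k\in\delta_k\mathbb Z$.

Let $b_2$ equal $\alpha_v$, $0$ and $-\alpha_v$ on the first, second and last third of the cell. On the second third let
\[
b_1(t,x)=\lambda_k\operatorname{dist}\big(x-B_t+B_v,\ \delta_k\mathbb Z\big),
\]
and let $b_1=0$ on the other two.

Then $|b_1|\le k^22^{-k-1}\le1$, and the $\alpha$-H\"older constant of $b_1$ is at most $k^22^{-k(1-\alpha)}$, which is bounded in $k$. Also $|D_sb_1(t,x)|\le k^21_{\{0\le t-s\le2^{1-k}\}}$, which gives the stated bound.

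Let $X_t=B_t+\int_0^tb_2(r)\dd r$. The integral of $b_2$ over each cell is zero. So on the second third of a cell,
\[
X_t-B_t+B_v=B_v+\alpha_v\delta_k\in\delta_k\mathbb Z .
\]
Thus $b_1(t,X_t)=0$ for all $t$, and $X$ is a solution.

Define a deterministic function $z$ as follows. On $[t_{k+1},t_k]$, start from $z(t_{k+1})=\delta_k/4$, and let $\dot z=\lambda_kz$ on the second thirds and $\dot z=0$ elsewhere. Then $z(t_k)=\delta_k/2=\delta_{k-1}/4$, so the pieces fit together. Put $z(0)=0$, and keep $z$ constant after $t_{k_0}$. The function $z$ is absolutely continuous. As $0\le z\le\delta_k/2$ on $[t_{k+1},t_k]$, we have $b_1(t,X_t+z(t))=\dot z(t)$ for a.e.\ $t$. So $X+z$ is a second solution.

(ii) Both $B_t$ and $B_t+t^2/(2T)$ are solutions. The bounds follow from the chain rule.

(iii) The equation $\dot y=\min(\rho(|y|),1)$, $y(0)=0$, has the zero solution. It also has the solution defined by $\int_0^{y(t)}\mathrm dz/\min(\rho(z),1)=t$. Add $B$ to each.

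(iv) For fixed $(t,x)$ with $t>0$ the drift is a.s.\ zero, so its Malliavin derivative vanishes. For a solution $X$, the process $Y=X-B$ would satisfy $\dot Y=1_{\{Y=0\}}$ a.e. An absolutely continuous function has derivative zero a.e.\ on its zero set. So $\{Y=0\}$ is a null set. Then $\dot Y=0$ a.e.\ and $Y\equiv0$, a contradiction.
\end{proof}

\appendix

\section{An It\^o formula in expectation}

The next lemma is an averaged form of the anticipating It\^o--Ventzell formula of \cite{OP}. We give a proof because our integrability assumptions are weak and our process need not be Malliavin differentiable.

\begin{lemma}\label{ito}
Let $\Phi(t,y)$, $(t,y)\in[0,r]\times\R^k$, be a real random field, not necessarily adapted. Assume that $\Phi$ and its $y$-derivatives up to order three are bounded and Lipschitz in $t$, uniformly in $\omega$. Assume that $\nabla\Phi(t,y)\in\DD$, and that $D_s\nabla\Phi(t,y)$ has a version that is continuous in $(t,y)$ and dominated by an element of $L^1(\mathrm ds\otimes\PP)$.

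Let $U=A+\Sigma B$, where $\Sigma$ is a constant matrix and $A$ is adapted and absolutely continuous, with $\int_0^r|\dot A_t|\dd t$ bounded. Then for every stopping time $\tau\le r$,
\[
\E\big[\Phi(\tau,U_\tau)-\Phi(0,U_0)\big]=\E\int_0^\tau\Big(\partial_t\Phi+\nabla\Phi\cdot\dot A_t+\tfrac12\operatorname{tr}(\Sigma\Sigma^\top\nabla^2\Phi)+\sum_{j,l}\Sigma_{jl}D^l_t\partial_j\Phi\Big)(t,U_t)\dd t .
\]
\end{lemma}

\begin{proof}
Take a partition $(t_i)$ of $[0,r]$, and put $\tau_i=t_i\wedge\tau$ and $\Delta_i=U_{\tau_{i+1}}-U_{\tau_i}$. On $\{\tau>t_i\}$, Taylor's formula writes $\Phi(\tau_{i+1},U_{\tau_{i+1}})-\Phi(t_i,U_{t_i})$ as
\[
\int_{t_i}^{\tau_{i+1}}\partial_t\Phi(s,U_{\tau_{i+1}})\dd s+\nabla\Phi(t_i,U_{t_i})\cdot\Delta_i+\tfrac12\Delta_i^\top\nabla^2\Phi(t_i,U_{t_i})\Delta_i+O(|\Delta_i|^3).
\]
Sum over $i$, and set aside the terms $\nabla\Phi(t_i,U_{t_i})\cdot\Sigma(B_{\tau_{i+1}}-B_{\tau_i})$. As the mesh tends to zero, the rest converges in $L^1$ to the integral of the first three terms in the statement. No adaptedness is needed for this. Indeed, the discrete quadratic covariations of $U$ converge uniformly in probability and are bounded in $L^2$, and $t\mapsto\nabla^2\Phi(t,U_t)$ is bounded and continuous.

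For the terms set aside, we claim that
\[
\E\big[\nabla\Phi(t_i,y)\cdot\Sigma(B_{\tau_{i+1}}-B_{\tau_i})\big]=\E\int_{\tau_i}^{\tau_{i+1}}\sum_{j,l}\Sigma_{jl}D_s^l\partial_j\Phi(t_i,y)\dd s
\]
for every $\G_{t_i}$-measurable $y$. If $y$ takes finitely many values, this is \eqref{dual}, with the indicator of each value of $y$ included in the integrand $u$. The general case follows by continuity in $y$. Take $y=U_{t_i}$, sum over $i$, and use dominated convergence.
\end{proof}

\section{A maximal inequality}

\begin{lemma}\label{max}
Let $G$ be an $(\F_t)$-progressive process on $[a,c]\subset[0,T]$ with $\E\int_a^c|G_r|^2\dd r<\infty$. Let $h>0$ and $L=\log(e+T/h)$, and put
\[
V_r^2=h|G_r|^2+\int_a^r|\E_sG_r|^2\dd s,\qquad V=\int_a^cV_r^2\dd r .
\]
Then, with an absolute constant $C$,
\[
\E_a\sup_{a\le t\le c}\Big|\int_a^tG_r\dd r\Big|^2\le CL\,\E_aV .
\]
\end{lemma}

\begin{proof}
For $t\le r$ we have
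\[
(r-t+h)\,\E_tG_r=\E_t\Big[hG_r+\int_t^r\E_sG_r\dd s\Big].
\]
So $|\E_tG_r|\le(r-t+h)^{-1/2}\E_tV_r$. Since $\int_t^c(r-t+h)^{-1}\dd r\le L$, it follows that
\begin{equation}\label{tail}
\Big|\E_t\int_t^cG_r\dd r\Big|\le\sqrt L\;\E_t\sqrt V .
\end{equation}
Write $G_r=\E_aG_r+\int_a^r\psi_{t,r}\dd B_t$. Then $\E_a\int_a^s|\psi_{t,r}|^2\dd t\le\E_a|\E_sG_r|^2$ for $s\le r$. Integrating this in $s$, and adding $h$ times the case $s=r$, gives
\[
\E_a\int_a^r(r-t+h)|\psi_{t,r}|^2\dd t\le\E_aV_r^2 .
\]
By the stochastic Fubini theorem, \eqref{tail} at $t=a$, and the Cauchy--Schwarz inequality with weight $r-t+h$,
\[
\E_a\Big|\int_a^cG_r\dd r\Big|^2=\Big|\E_a\int_a^cG_r\dd r\Big|^2+\E_a\int_a^c\Big|\int_t^c\psi_{t,r}\dd r\Big|^2\dd t\le2L\,\E_aV .
\]
Finally,
\[
\int_a^tG_r\dd r=\E_t\int_a^cG_r\dd r-\E_t\int_t^cG_r\dd r .
\]
Apply Doob's inequality to the first term on the right, and to the right side of \eqref{tail}.
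\end{proof}

\end{document}
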